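\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[SDEs depending on running maxima and local times]{Weak uniqueness without H\"older continuity and two-sided density estimates for SDEs depending on running maxima and local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic differential equations whose coefficients depend on finitely many running maxima, running minima and local times of linear forms of the solution. In every dimension, we prove weak existence and uniqueness when the drift is bounded and measurable and the diffusion matrix is bounded, uniformly elliptic and merely continuous. Frikha and Li had obtained this in dimension one, for a single functional and a H\"older continuous diffusion coefficient. In their setting we dispense with continuity as well. For measurable coefficients, we bound the joint law of the process and its running maximum, or its local time, from above and from below by the corresponding Brownian laws.
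\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s,A_s)\,ds+\int_0^t\sigma(s,X_s,A_s)\,dW_s ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $A=(A^1,\dots,A^N)$ is a family of running maxima and local times of the solution. Given unit vectors $v_k$ and a partition $\{1,\dots,N\}=\M\cup\L$, we set
\begin{equation}\label{A}
A^k_t=\alpha_k\vee\max_{s\le t}v_k\cdot X_s\quad(k\in\M),\qquad
A^k_t=\alpha_k+L^{c_k}_t(v_k\cdot X)\quad(k\in\L).
\end{equation}
Here $L^c$ is the symmetric local time at level $c$. Minima are obtained by changing the sign of $v_k$. We only require that no functional be repeated: the vectors $v_k$, $k\in\M$, are distinct, and so are the hyperplanes $F_k=\{x:v_k\cdot x=c_k\}$, $k\in\L$. For instance, $A$ may record the maximum, the minimum and the local time at zero of every coordinate.

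When $A$ is absent, the theorem of Stroock and Varadhan \cite{SV} gives weak uniqueness if $b$ is bounded and $a=\sigma\sigma^\top$ is bounded, continuous and elliptic. For time-homogeneous equations, continuity can be dropped if $d=1$, see Engelbert and Schmidt \cite{ES}, but not if $d\ge3$, see Nadirashvili \cite{Na}. Bass and Perkins \cite{BP} gave a short proof in the H\"older case. Dependence on time integrals of the path leads to degenerate Kolmogorov equations, for which we refer to Menozzi \cite{Me} and Brunick \cite{Br}.

Frikha and Li \cite{FL} adapted the method of \cite{BP} to \eqref{sde} with $d=N=1$ and time-homogeneous coefficients. Assuming $a$ uniformly elliptic and H\"older continuous, they proved weak uniqueness, the existence of a transition density with respect to a partly singular measure, and Gaussian upper bounds. Earlier, Forde \cite{Fo} had constructed driftless solutions depending on the maximum and studied their law at an exponential time. More recently, Kulik and Scheutzow \cite{KS} proved weak uniqueness for general non-degenerate delay equations when $\sigma$ is H\"older continuous in the uniform norm with exponent above $1/2$. Martinez and Ohavi \cite{MO} treated diffusions on a star graph whose Lipschitz coefficients, including the spinning measure, depend on time and on the local time at the vertex. The joint density of a multidimensional diffusion and the maximum of one coordinate, for coefficients that do not involve this maximum, is studied by Coutin and Pontier \cite{CP}.

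Our purpose is to bring \eqref{sde} to the level of the classical theory. There are two obstacles. The pair $(X,A)$ is degenerate, since $A$ moves only when $X$ lies on certain hyperplanes, and its semigroup does not smooth in the variable $A$. Moreover, when several functionals move at once, no explicit kernel is available in general.

The method is a perturbation around Brownian motion in a norm adapted to this geometry. The norm is of $L^{d+1}$ type in time and position, on cylinders that avoid the hyperplanes, and of supremum type in $A$. It carries a weight that blows up mildly at the hyperplanes and like the inverse distance at their intersections. We show that every solution integrates this weight. We also show that the Brownian semigroup is almost Lipschitz at the intersections, which is enough to bound its Hessian by the same weight.

The first main result, Theorem \ref{main1}, states that \eqref{sde} is weakly well posed for every $d$ and every family \eqref{A} when $a$ is merely continuous.

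The second, Theorem \ref{main2}, returns to the two equations of \cite{FL} and assumes no regularity at all. Uniqueness then follows from a classical time change, and the new point is the density. We prove matching upper and lower bounds in the style of Aronson \cite{Ar}. The proof identifies the density, as a function of time, with a multiple of an infinitely divisible density comparable to the $1/2$-stable one.

\subsection*{Notations}
We write $y=(x,\alpha)$ and $Y=(X,A)$. The state space is $\J=\{y\in\R^{d+N}:\alpha_k\ge v_k\cdot x\text{ for }k\in\M\}$. The Hessian in $x$ is $D^2$, and $P:Q=\operatorname{tr}(PQ)$. The letter $B$ denotes a standard Brownian motion. We let $\gamma_t$ be the centred Gaussian density on $\R$ with variance $t$, and
\[
H(t,\rho)=-\gamma_t'(\rho)=\rho\,(2\pi t^3)^{-1/2}e^{-\rho^2/2t}.
\]
For a cylinder $Q\subset\R^{1+d}$ we put $\langle\phi\rangle_Q=(|Q|^{-1}\int_Q|\phi|^{d+1})^{1/(d+1)}$. Unless otherwise stated, constants depend only on $d$, on the $v_k$, on the exponents involved, and on a lower bound for the distances between parallel hyperplanes $F_k$.

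\section{A framework for weak uniqueness}

\subsection{A perturbation formula}
Let $z_k(y)=(\alpha_k-v_k\cdot x)^+$ for $k\in\M$ and $z_k(y)=|v_k\cdot x-c_k|$ for $k\in\L$. Let $z\le r$ be the two smallest of the numbers $z_1\wedge1,\dots,z_N\wedge1$, with $r=1$ if $N=1$. These functions are Lipschitz in $y$, $1$-Lipschitz in $x$, and non-decreasing in $\alpha$.

We call $Y$ \emph{admissible} if it starts in $\J$, if $X$ is a continuous martingale with $d\langle X\rangle_t=a_t\,dt$ and $\frac12I\le a_t\le2I$, and if $A$ is given by \eqref{A}. For both types of functional,
\begin{equation}\label{refl}
dz_k(Y_t)=dN^k_t+dA^k_t,\qquad dN^k_t=\pm v_k\cdot dX_t ,
\end{equation}
and $A^k$ increases only when $z_k(Y)=0$. By Skorokhod's lemma, $t^{-1/2}\sup_{s\le t}|Y_s-Y_0|$ has Gaussian tails, uniformly over admissible processes.

The proxy $\bar Y=(x+B,\bar A)$ is defined by \eqref{A} for every starting point in $\R^{d+N}$, and $\bar P_t$ denotes its semigroup. Since $\bar A$ is constant while $z>0$, the map $(t,x)\mapsto\bar P_tg(x,\alpha)$ solves the heat equation on that set. We shall use the standard interior estimates for this equation \cite{Li}. In particular, a solution bounded by $K$ on a parabolic cylinder of radius $\rho$ has Hessian at most $CK\rho^{-2}$ at its tip.

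For $\delta\in(0,1/4)$ and $0<t\le1$, put
\[
w=\frac1{z^{\delta}\,r},\qquad \Theta_t=\frac{(z+\sqrt t)^{2-\delta}}{r+\sqrt t}.
\]
Then $w\ge1$, $z^2w\le\Theta_t$ on $\{z>0\}$, and
\begin{equation}\label{slow}
\Theta_t(y')\le C\,\Theta_t(y)\,(1+|y'-y|/\sqrt t)^3 .
\end{equation}
This section relies on two properties, which the Appendix establishes for every family \eqref{A}.

\medskip\noindent\textbf{(H1)} There are $\delta\in(0,1/4)$ and $q>1$ such that every admissible process satisfies, for $t\le1$,
\[
\E\int_0^tw(Y_s)\,ds\le C\Theta_t(Y_0),\qquad \E\int_0^1w(Y_s)^q\,ds\le C .
\]

\noindent\textbf{(H2)} Let $\eps>0$, $t\le1$ and $0<z(y)\le2\sqrt t$. If $g$ is Borel and $|g(y')|\le(1+|y'-y|/\sqrt t)^3$ on $\J$, then
\[
|D^2\bar P_tg(y)|\le\frac{C_\eps}{t}\Big(\frac{\sqrt t}{z(y)}\Big)^{\eps}\Big(1+\frac{\sqrt t}{r(y)}\Big).
\]

\medskip
Let $\O=[0,1)\times\{z>0\}$. Functions on $\O$ are extended by zero. For $(t,y)\in\O$, let $Q(t,y)$ be the cylinder $[t,t+\rho^2]\times\{|x'-x|<\rho\}$ with $\rho=z(y)/4$, and define
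\[
\|f\|=\sup_{(t,y)\in\O}\frac{\langle f(\cdot,\cdot,\alpha)\rangle_{Q(t,y)}}{w(y)} .
\]
The functions $z$, $r$ and $w$ vary by at most a constant factor on the cylinder of twice this radius.

\begin{lem}\label{krylov}
Assume (H1). If $Y$ is admissible, $f\in C_c(\O)$, $t_0\ge0$ and $t\le1$, then
\[
\E\int_0^t|f(t_0+s,Y_s)|\,ds\le C\|f\|\,\Theta_t(Y_0).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the exit time of $(s,X_s)$ from $Q=[0,\rho^2]\times\{|x'-X_0|<\rho\}$. Krylov's estimate \cite[Chapter 2]{Kr} states that $\E\int_0^\tau|\phi(s,X_s)|\,ds\le C\rho^2\langle\phi\rangle_Q$ for all Borel $\phi$. Also, $\E\tau\ge c\rho^2$.

Choose $\eta>0$ with $f=0$ on $\{z<\eta\}$, and let $T_0=0$. Let $S_i$ be the first time from $T_{i-1}$ on at which $z(Y)\ge\eta$. Let $T_i$ be the subsequent exit time of $(t_0+s,X_s)$ from $Q(t_0+S_i,Y_{S_i})$. By continuity, $S_i\to\infty$. On $[S_i,T_i]$ the process $A$ is constant and $w(Y)$ is comparable to $w(Y_{S_i})$. Conditioning at each $S_i$ gives
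\[
\E\int_0^t|f|\,ds\le C\|f\|\,\E\sum_{i:\,S_i\le t}\int_{S_i}^{T_i}w(Y_s)\,ds
\le C\|f\|\Big(\E\int_0^tw(Y_s)\,ds+\E\sup_{s\le t}\Theta_t(Y_s)\Big).
\]
The last term accounts for the interval that contains $t$, through $z^2w\le\Theta_t$. We conclude by (H1) and \eqref{slow}.
\end{proof}

For $f\in C_c^\infty(\O)$, define the potential
\[
u(t,y)=\E\int_0^\infty f(t+s,\bar Y_s)\,ds,\qquad \bar Y_0=y .
\]
It is bounded and continuous, vanishes for $t\ge1$, and solves $(\partial_t+\frac12\Delta)u=-f$ on $\O$. We may differentiate under the expectation, because Brownian maxima have no atoms and Brownian local times are continuous in the level. Thus $\partial_tu$ and $u_k:=\partial_{\alpha_k}u$ are bounded and continuous, and
\begin{equation}\label{neumann}
u_k=0\quad\text{on }\{z_k=0\},\qquad k\in\M .
\end{equation}

\begin{prop}\label{hess}
Assume (H1) and (H2). Then $D^2u$ is continuous on $\O$, $\|D^2u\|\le C\|f\|$, and $|D^2u|\le C_fw$ for a constant $C_f$ depending on $f$.
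\end{prop}

\begin{proof}
Fix $(t_0,y_0)\in\O$. Write $\zeta=z(y_0)$, $Q=Q(t_0,y_0)$ and $s_j=2^j\zeta^2$. Decompose $u=u^{\rm near}+\sum_{j\ge0}u^{(j)}$, where $u^{\rm near}$ is the potential of $f\I_{\{t<t_0+s_0\}}$ and $u^{(j)}$ is that of $f\I_{\{t_0+s_j\le t<t_0+2s_j\}}$. Only indices with $s_j<1$ contribute.

Let $Q'$ be the cylinder with twice the radius of $Q$. By Lemma \ref{krylov}, $|u^{\rm near}|\le C\|f\|\zeta^2w(y_0)$ on $Q'$. The interior $W^{2,d+1}$ estimate yields
\[
\langle D^2u^{\rm near}\rangle_Q\le C\langle f\rangle_{Q'}+C\zeta^{-2}\sup_{Q'}|u^{\rm near}|\le C\|f\|w(y_0).
\]
On $Q$ we have $u^{(j)}(t,\cdot)=\bar P_{t_0+s_j-t}\,g_j$, where $|g_j|\le C\|f\|\Theta_{s_j}$ by Lemma \ref{krylov}. Here $t_0+s_j-t\in[\frac{15}{16}s_j,s_j]$. By \eqref{slow} and (H2) with $\eps=\delta/2$, on $Q$,
\[
|D^2u^{(j)}|\le C\|f\|\frac{\Theta_{s_j}(y_0)}{s_j}\,2^{j\delta/4}\,\frac{r(y_0)+\sqrt{s_j}}{r(y_0)}\le C\,2^{-j\delta/4}\|f\|w(y_0).
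\]
Summing over $j$ proves the norm bound.

When $\zeta$ is small, $f$ vanishes on $Q$. Then $D^2u$ solves the backward heat equation there, and $|D^2u(t_0,y_0)|\le C\langle D^2u\rangle_Q$. Where $z$ is bounded below, Schauder estimates show that $D^2u$ is bounded and equicontinuous in $(t,x)$. Together with the continuity of $u$, this proves the other two claims.
\end{proof}

\begin{theorem}\label{pert}
Assume (H1) and (H2). For every admissible process and every $f\in C_c^\infty(\O)$,
\[
\E\int_0^1f(t,Y_t)\,dt=u(0,Y_0)+\frac12\,\E\int_0^1(a_t-I):D^2u(t,Y_t)\,dt .
\]
\end{theorem}

\begin{proof}
Fix $(t,\alpha)$ and let $D_\alpha=\{x:z_k(x,\alpha)>0\text{ for }k\in\M\}$. Let $\delta_{F_k}$ be the surface measure on $F_k$. We first show that, as distributions on $D_\alpha$,
\begin{equation}\label{distr}
\tfrac12\Delta u=-\partial_tu-f-\sum_{k\in\L}u_k\,\delta_{F_k}.
\end{equation}
Start from $u(t,y)=\E[\int_0^hf(t+s,\bar Y_s)ds+u(t+h,\bar Y_h)]$, integrate against a test function, and divide by $h$. The maxima move with probability $o(h)$. For $k\in\L$,
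\[
h^{-1}\E(\bar A^k_h-\alpha_k)=h^{-1}\int_0^h\gamma_s(v_k\cdot x-c_k)\,ds\longrightarrow\delta_{F_k}
\]
weakly, and $h^{-1}(\E(\bar A_h^k-\alpha_k)^2)^{1/2}$ stays bounded in $L^1_{\rm loc}(dx)$. A first order expansion of $u$ in $(t,\alpha)$ therefore gives \eqref{distr}.

The hyperplanes $F_k$ cut $D_\alpha$ into convex cells. Locally in $D_\alpha$ we have $z^{-\delta}\in L^4$ and $1/r\in L^{4/3}$, so $w$ is locally integrable. By Proposition \ref{hess}, $u$ is locally $W^{2,1}$ in each cell, up to the hyperplanes. Since $u$ is continuous, only its normal derivative jumps across $F_k$, and \eqref{distr} identifies the jump. Hence the distributional Hessian on $D_\alpha$ is
\begin{equation}\label{singhess}
D^2u\,dx-2\sum_{k\in\L}u_k\,v_k\otimes v_k\,\delta_{F_k}.
\end{equation}

Let $\phi_\eta$ be a radial mollifier supported in $\{|x|\le\eta\}$, and let $e\in\R^N$ be the indicator vector of $\M$. Apply It\^o's formula on $[0,1]$ to $u^\eta(t,\cdot,\alpha)=\phi_\eta*u(t,\cdot,\alpha+2\eta e)$, take expectations, and let $\eta\to0$. The terms in $\partial_tu^\eta\,dt$ and $\partial_{\alpha_k}u^\eta\,dA^k$ converge by dominated convergence. For $k\in\M$ the limit is zero by \eqref{neumann}.

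The $k$-th singular term of \eqref{singhess} contributes
\[
-\E\int_0^1\big(u_k(t,Y_t)+o(1)\big)\,\psi_\eta(v_k\cdot X_t-c_k)\,d\langle v_k\cdot X\rangle_t ,
\]
where $\psi_\eta$ is the one-dimensional marginal of $\phi_\eta$. Local times of $v_k\cdot X$ are continuous in the level and bounded in $L^2$. By the occupation formula, this term tends to $-\E\int_0^1u_k\,dA^k$, which cancels the term in $dA^k$.

The mollified regular part of \eqref{singhess} converges to $D^2u$ on $\O$. For $|x'|\le\eta$ we have $w(X_t+x',A_t+2\eta e)\le w(Y'_t)$, where $Y'$ is the admissible process obtained by translating $X$, together with its maxima, by $x'$. By (H1) and Jensen's inequality, the regular part is bounded in $L^q(dt\otimes\P)$. As $z(Y_t)>0$ for almost every $t$, we obtain
\[
-u(0,Y_0)=\E\int_0^1\big(\partial_tu+\tfrac12a_t:D^2u\big)(t,Y_t)\,dt .
\]
It remains to substitute $\partial_tu=-f-\frac12\Delta u$.
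\end{proof}

\subsection{Weak uniqueness}
Let $b=0$, and let $a$ be bounded and invertible. By Tanaka's formula, a law on $C([0,\infty),\J)$ is that of a solution of \eqref{sde} exactly when:
\begin{enumerate}
\item[(i)] $X$ is a martingale with bracket $\int_0^\cdot a(s,Y_s)\,ds$;
\item[(ii)] for $k\in\M$, $A^k$ is given by \eqref{A};
\item[(iii)] for $k\in\L$, $A^k$ is non-decreasing and $z_k(Y)-A^k$ is a martingale.
\end{enumerate}
These conditions are preserved by conditioning and by concatenation at stopping times. Two principles of \cite[Chapter 6]{SV} therefore apply. First, uniqueness of the one-dimensional marginals from every starting point $(t,y)$ implies weak uniqueness and the strong Markov property. Second, weak uniqueness holds if every point has a neighbourhood on which $a$ agrees with a coefficient whose problem is well posed.

\begin{theorem}\label{small}
Assume (H1) and (H2). There is $\eps_0>0$ such that weak uniqueness holds for \eqref{sde} whenever $b=0$, $a$ is continuous and $|a-I|\le\eps_0$.
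\end{theorem}

\begin{proof}
As in \cite{BP}, we derive a contraction for the difference of two occupation measures. Take $\eps_0\le1/2$ and two solutions with the same starting point. Put $\mu_i(f)=\E_i\int_0^1f(t,Y_t)\,dt$ and $\mu=\mu_1-\mu_2$. By (H1) both measures are carried by $\O$, and by Lemma \ref{krylov}
\[
\|\mu\|_*:=\sup\{|\mu(f)|:f\in C_c(\O),\ \|f\|\le1\}<\infty .
\]
For $f\in C_c^\infty(\O)$, Theorem \ref{pert} gives $\mu(f)=\mu(Kf)$ with $Kf=\frac12(a-I):D^2u$. The function $Kf$ is continuous on $\O$ and dominated by a multiple of $w$, and $\|Kf\|\le C\eps_0\|f\|$. Multiplying it by cut-off functions increasing to $1$, we get
\[
|\mu(f)|\le C\eps_0\|\mu\|_*\|f\|.
\]
Since $\|f\|\le\sup|f|$, this extends to $C_c(\O)$. If $C\eps_0<1$, it follows that $\mu=0$. By continuity of the paths, the marginals agree on $[0,1]$. The same argument applies from any initial time, and the first principle above concludes.
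\end{proof}

\section{Two applications}

Throughout this section we assume:

\medskip\noindent\textbf{(UE)} The coefficients are Borel, and $|b|\le\Lambda$ and $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda\ge1$.

\medskip\noindent
An equivalent change of measure does not alter $A$. By Girsanov's theorem, weak existence and weak uniqueness thus reduce to the case $b=0$.

\subsection{A multidimensional diffusion with its running maxima and local times}

\begin{prop}\label{exist}
Assume (UE) and that $a$ is continuous on $[0,\infty)\times\J$. Then \eqref{sde} has a weak solution from every $y\in\J$.
\end{prop}

\begin{proof}
We follow \cite{FL}. Let $b=0$. Let $X^n$ be the continuous Euler scheme whose coefficient is refreshed at the times $j/n$, and let $A^n$ be given by \eqref{A} for $X^n$. By \eqref{refl}, $\E|Y^n_t-Y^n_s|^4\le C|t-s|^2$, so the laws are tight. Since $a$ is bounded and continuous, every limit satisfies (i)--(iii).
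\end{proof}

Here is the first main result. It is proved in Section \ref{app1}.

\begin{theorem}\label{main1}
Let $d,N\ge1$ and let $A$ be any family \eqref{A}. Assume (UE) and that $a$ is continuous on $[0,\infty)\times\J$. Then, for every $y\in\J$, equation \eqref{sde} has a weak solution, which is unique in law. The process $(X,A)$ is strong Markov.
\end{theorem}

\subsection{A one-dimensional diffusion with measurable coefficients}
Now let $d=1$, and let $a$ and $b$ be independent of time. The time change used in \cite{ES} carries over, because maxima and local times commute with it.

\begin{prop}\label{tc}
Under (UE) alone, weak existence and uniqueness hold for every family \eqref{A}.
\end{prop}

\begin{proof}
Let $b=0$. A solution can be written $X_t=x+B_{\langle X\rangle_t}$, and then $Y_t=\bar Y_{\langle X\rangle_t}$. Since $dt=d\langle X\rangle_t/a(Y_t)$, the process $\langle X\rangle$ is the inverse of $\int_0^\cdot ds/a(\bar Y_s)$. So $Y$ is a fixed measurable function of $B$. Conversely, this function of $B$ is a solution.
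\end{proof}

Let $N=1$, and write $P_t$ for the semigroup of $Y$. If $A$ is the local time at $0$, the Brownian kernel $\bar P_t$ from $(x_0,\ell_0)$ is
\begin{equation}\label{kerL}
[\gamma_t(x-x_0)-\gamma_t(x+x_0)]\I_{\{xx_0>0\}}\,dx\,\delta_{\ell_0}(d\ell)+H(t,|x_0|+|x|+\ell-\ell_0)\I_{\{\ell>\ell_0\}}\,dx\,d\ell .
\end{equation}
If $A$ is the running maximum, the kernel from $(x_0,m_0)$ is
\begin{equation}\label{kerM}
[\gamma_t(x-x_0)-\gamma_t(2m_0-x-x_0)]\I_{\{x<m_0\}}\,dx\,\delta_{m_0}(dm)+2H(t,2m-x-x_0)\I_{\{m>m_0\vee x\}}\,dx\,dm .
\end{equation}
These formulas are classical; see for example \cite{FL}. The second main result is proved in Section \ref{app2}.

\begin{theorem}\label{main2}
Let $d=1$ and let $A$ be the local time at $0$ or the running maximum. Let $a$ and $b$ be independent of time and satisfy (UE). For every $T>0$ there are $c,C\ge1$, depending only on $\Lambda$ and $T$, such that
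\[
C^{-1}\bar P_{t/c}\,g(y)\le P_tg(y)\le C\,\bar P_{ct}\,g(y)
\]
for all $0<t\le T$, all $y\in\J$ and all Borel $g\ge0$. If $b=0$, the constants do not depend on $T$.
\end{theorem}

\begin{remark}
Thus $Y_t$ has a density with respect to the reference measure in \eqref{kerL} or \eqref{kerM}. On the two-dimensional part it is of order $\rho\,t^{-3/2}e^{-\rho^2/ct}$, with different values of $c$ in the two bounds, where $\rho$ is the argument of $H$. The upper bound obtained in \cite{FL} for H\"older continuous $a$ is $Ct^{-1}e^{-\rho^2/ct}$. We gain the factor $\rho/\sqrt t$, and the lower bound shows that only the constants can be improved further.
\end{remark}

\section{Conclusion}
Dependence on running extrema and local times requires no more regularity than the theorem of Stroock and Varadhan asks of an ordinary diffusion. This covers in particular the pair formed by the minimum and the maximum, proposed as an extension in \cite{FL}. For the two equations studied there, no regularity is needed, either for uniqueness or for sharp density bounds.

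By \cite{Na}, continuity cannot simply be removed from Theorem \ref{main1} when $d\ge3$. We have not decided whether it can be removed in the variable $A$ alone. We prove no density bounds for $d\ge2$ or $N\ge2$, and we do not treat occupation times or skew terms.

\section{Appendix}

\subsection{Proof of Theorem \ref{main1}}\label{app1}

\subsubsection*{Step 1: (H1) holds}
This is a quantitative form of the fact that a reflected process accumulates no local time at corners; compare Reiman and Williams \cite{RW}. Let $Y$ be admissible, $Y_0=y$ and $t\le1$. By \eqref{refl}, $z_k(Y)$ is a reflected Brownian motion run at a speed in $[\frac12,2]$. Hence
\begin{equation}\label{occ1}
\E\int_0^tz(Y_s)^{-1/2}ds\le Ct^{3/4}.
\end{equation}
For $j\ne k$ let $U=(z_j(Y),z_k(Y))$. We claim that, for some $\theta\in(0,1)$,
\begin{equation}\label{occ2}
\E\int_0^t|U_s|^{-1-\theta}ds\le Ct^{(1-\theta)/2}.
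\end{equation}

Suppose first that $v_j\ne\pm v_k$. The covariance rate $\Sigma_s$ of $(N^j,N^k)$ then has eigenvalues in $[\lambda,4]$, where $\lambda=\frac12(1-|v_j\cdot v_k|)$. Let $\psi(U)=(\eta^2+|U|^2)^{(1-\theta)/2}$ with $\theta\le\lambda/8$. Each partial derivative of $\psi$ vanishes where the corresponding coordinate does, so It\^o's formula for $\psi(U)$ has no term in $dA$. Moreover,
\[
\Sigma:D^2\psi\ge(1-\theta)(\lambda-4\theta)(\eta^2+|U|^2)^{-(1+\theta)/2},\qquad
\E\psi(U_t)-\psi(U_0)\le\E|U_t-U_0|^{1-\theta}\le Ct^{(1-\theta)/2}.
\]
Letting $\eta\to0$ gives \eqref{occ2}.

Suppose next that $v_j=\pm v_k$. If $j,k\in\L$, then $|U|$ is bounded below. Otherwise, say $j\in\M$, and put $V=v_j\cdot X$. If $k\in\L$, let $\kappa$ be the value of $v_j\cdot x$ on $F_k$. If $k\in\M$, let $\kappa=V_0$. In both cases $|U_s|\le\eta$ implies $|V_s-\kappa|\le\eta$ and $\max_{[0,s]}V\le\kappa+2\eta$. By time change and the Green function of a half-line, the expected time spent in this situation is at most $C\eta^2$. Summing over dyadic $\eta\le\sqrt t$ gives \eqref{occ2}.

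It follows that $\E\int_0^tr(Y_s)^{-1-\theta}ds\le Ct^{(1-\theta)/2}$. If $r(y)>\sqrt t$, then $r(Y)\ge r(y)/2$ until $X$ has moved by $r(y)/2$. This happens before time $t$ with probability at most $Ct/r(y)^2$, and from then on we use the previous bound. In all cases,
\begin{equation}\label{occ3}
\E\int_0^tr(Y_s)^{-1-\theta}ds\le Ct\,(r(y)+\sqrt t)^{-1-\theta}.
\end{equation}
Choose $\delta>0$ so that $1/q:=2\delta+1/(1+\theta)<1$; then $\delta<1/4$. H\"older's inequality, \eqref{occ1} and \eqref{occ3} give $\E\int_0^1w^q\,ds\le C$ and
\[
\E\int_0^tw(Y_s)\,ds\le\frac{Ct^{1-\delta/2}}{r(y)+\sqrt t}\le C\Theta_t(y).
\]

\subsubsection*{Step 2: the proxy is almost Lipschitz in $x$}
Let $|g|\le1$, $\beta\in(0,1)$ and $g_s=\bar P_sg$. Let $G_\tau$ be the heat semigroup in $x$, with $\alpha$ held fixed. Then
\[
(g_{s+\tau}-G_\tau g_s)(x,\alpha)=\E\big[g_s(x+B_\tau,\bar A_\tau)-g_s(x+B_\tau,\alpha)\big].
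\]
If $\bar A^k_\tau\ne\alpha_k$, then $z_k(\bar Y_\tau)\le2\sup_{[0,\tau]}|B|$. We change one coordinate of $\alpha$ at a time and use Lemma \ref{shift} below. This gives $|g_{s+\tau}-G_\tau g_s|\le C\tau^{\beta/2}$ for $s\in[\frac14,1]$. With $\tau_j=2^{-j}$ and $s\in[\frac12,1]$, we deduce
\[
g_s=G_{1/4}\,g_{s-1/4}+\sum_{j\ge3}G_{\tau_j}\big(g_{s-\tau_j}-G_{\tau_j}g_{s-2\tau_j}\big).
\]
The $j$-th term is $O(\tau_j^{\beta/2})$ and its gradient is $O(\tau_j^{(\beta-1)/2})$. Therefore
\begin{equation}\label{holder}
|g_s(x',\alpha)-g_s(x,\alpha)|\le C|x'-x|^\beta,\qquad s\in[\tfrac12,1].
\end{equation}

\subsubsection*{Step 3: (H2) holds}
Brownian scaling reduces (H2) to $t=1$, since it can only move parallel hyperplanes further apart. Write $z=z(y)$ and $r=r(y)$. We must show that $|D^2\bar P_1g(y)|\le C_\eps z^{-\eps}/r$. Since $\eps$ is arbitrary, it suffices to obtain this with a fixed multiple of $\eps$. The case $z\ge1/2$ follows from the interior estimate, so let $z<1/2$.

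The part of $g$ carried by $\{|y'-y|>z^{-\eps}\}$ produces a solution of the heat equation that is $O(\exp(-cz^{-2\eps}))$ for $|x'-x|\le z/2$ and times in $(0,1]$. Its Hessian at $y$ is bounded. The other part of $g$ is $O(z^{-3\eps})$. We may thus assume $|g|\le1$.

Choose $k$ with $z_k(y)=z$. Let $\bar P^k$ be the semigroup in which only the $k$-th functional is updated. Put $\tau=r^2z^{2\eps}/2$ and $\tilde g=\bar P_{1-\tau}g$. For $|x'-x|\le z/2$ and $s\le\tau$,
\[
|(\bar P_s-\bar P^k_s)\tilde g(x',\alpha)|\le2\,\P\Big(\sup_{[0,\tau]}|B|\ge r/2\Big)\le C\exp(-cz^{-2\eps}).
\]
This difference solves the heat equation. The interior estimate at scale $(z/2)\wedge\sqrt\tau\ge cz^{1+\eps}$ shows that its Hessian at $(\tau,y)$ is bounded.

The kernel of $\bar P^k_\tau$ is \eqref{kerL} or \eqref{kerM} in the direction $v_k$, multiplied by a Gaussian density in the orthogonal directions. Let $\xi=|x'-x|$ on its first part. On its second part, let $\xi$ be the argument of $H$ plus the orthogonal displacement. By \eqref{holder} and Lemma \ref{shift}, $|\tilde g(y')-\tilde g(y)|\le C\xi^\beta$. We differentiate the kernel twice and use
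\[
\int_0^\infty\rho^{\,j-2+\beta}|\gamma^{(j)}_\tau(\rho)|\,d\rho=C\tau^{\beta/2-1},\qquad j=2,3,
\]
together with its analogues for the orthogonal and mixed derivatives. With $\beta=1-\eps$, this gives
\[
|D^2\bar P^k_\tau\tilde g(y)|=|D^2\bar P^k_\tau(\tilde g-\tilde g(y))(y)|\le C\tau^{\beta/2-1}\le Cr^{-1-\eps}z^{-2\eps}\le Cz^{-3\eps}/r .
\]
Since $\bar P_1g=\bar P_\tau\tilde g$, (H2) follows.

\subsubsection*{Step 4: localisation}
Let $b=0$, fix $(t_0,y_0)$, and put $a_0=a(t_0,y_0)$. The map $x\mapsto a_0^{-1/2}x$, with a rescaling of each $A^k$, turns \eqref{A} into a family of the same kind and $a_0$ into $I$. For a continuous cut-off $\chi$ equal to $1$ near $(t_0,y_0)$ and with small support, the coefficient $\chi a+(1-\chi)a_0$ is then covered by Theorem \ref{small}. By Proposition \ref{exist}, its problem is well posed. The localisation principle gives uniqueness for $a$, and Girsanov's theorem restores the drift. \qed

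\subsection{Proof of Theorem \ref{main2}}\label{app2}
Constants now depend only on $\Lambda$ and $T$. When $b=0$ the class of coefficients is invariant under Brownian scaling, which gives the last assertion. We begin with the local time, started from $(x_0,\ell_0)$. Let $\lambda\ge1$.

\subsubsection*{Step 1: frozen diffusions}
For fixed $\ell$, consider the ordinary diffusion with coefficients $a(\cdot,\ell)$ and $b(\cdot,\ell)$, and let $T_0$ be its hitting time of $0$. Put
\[
\varphi_\lambda(x,\ell)=\E_xe^{-\lambda T_0},\qquad\kappa_\lambda=|\partial_x\log\varphi_\lambda|,\qquad
\mathfrak m(x,\ell)=\frac1{a(x,\ell)}\exp\int_0^x\frac{2b}{a}(x',\ell)\,dx',
\]
and $\Phi_\lambda(\ell)=\frac12(\kappa_\lambda(0+,\ell)+\kappa_\lambda(0-,\ell))$. These functions are Borel, by the construction in Proposition \ref{tc}. The process $\exp(\pm K\sqrt\lambda X_t-\lambda t)$ is a submartingale for large $K$ and a supermartingale for small $K$. Optional stopping gives
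\begin{equation}\label{kappa}
C^{-1}\sqrt\lambda\le\kappa_\lambda(x,\ell)\le C\sqrt\lambda .
\end{equation}

Recall that a complete Bernstein function has the form $\kappa+\kappa'\lambda+\int_0^\infty(1-e^{-\lambda s})n(s)\,ds$, with $\kappa,\kappa'\ge0$ and $n$ completely monotone. This class is stable under mixtures, and it contains the reciprocal of every non-zero Stieltjes function \cite{SSV}. Up to a factor independent of $\lambda$, $1/\kappa_\lambda(x,\ell)$ is the Green function at $(x,x)$ of the diffusion reflected at $x$, on the half-line beyond $x$. By Krein's spectral theory \cite{KW}, it is a Stieltjes function of $\lambda$. Hence $\lambda\mapsto\kappa_\lambda(x,\ell)$ is a complete Bernstein function.

\subsubsection*{Step 2: the Laplace transform in time}
We derive a formula of the type obtained by excursion theory in \cite{Fo}. Let $f\in C_c(\R\times(\ell_0,\infty))$, and let $R^\ell_\lambda$ be the resolvent of the frozen diffusion killed at $0$. Set
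\[
F(\ell)=\int_\R(f\varphi_\lambda\mathfrak m)(x,\ell)\,dx,\qquad
U(\ell)=\int_\ell^\infty e^{-\int_\ell^{\ell'}\Phi_\lambda}F(\ell')\,d\ell',
\]
\[
u(x,\ell)=R^\ell_\lambda[f(\cdot,\ell)](x)+\varphi_\lambda(x,\ell)U(\ell).
\]
Then $\frac12a\,\partial_x^2u+b\,\partial_xu=\lambda u-f$ for $x\ne0$, and $u$, $\partial_xu$, $\partial_x^2u$ are bounded. Also $u(0,\ell)=U(\ell)$, which is Lipschitz. By the formula for the killed Green function, half the jump of $\partial_xu$ at $0$ equals $F-\Phi_\lambda U=-U'$.

Although $u$ is only measurable in $\ell$, a balayage argument (compare \cite[Chapter VI]{RY}) provides a chain rule. Indeed, $v=u-U$ has the form
\[
v(x,\ell)=\beta_+(\ell)x^++\beta_-(\ell)x^-+\int_0^x(x-x')\beta(x',\ell)\,dx'
\]
with $\beta_\pm$ and $\beta$ bounded and Borel. For every function of this form,
\[
dv(Y)=\partial_xv(Y)\,dX+\tfrac12\beta(Y)\,d\langle X\rangle+\tfrac12(\beta_++\beta_-)(A)\,dA .
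\]
For smooth $\beta_\pm$ and $\beta$ this is the It\^o--Tanaka formula, because $\partial_\ell v(0,\ell)=0$. The identity is linear and stable under bounded pointwise limits, so the monotone class theorem gives the general case.

Adding $dU(A)=U'(A)\,dA$ cancels the term in $dA$. Thus $e^{-\lambda t}u(Y_t)+\int_0^te^{-\lambda s}f(Y_s)\,ds$ is a martingale, and
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda t}\,\E f(Y_t)\,dt=\varphi_\lambda(x_0,\ell_0)U(\ell_0)=\iint f(x,\ell)\,\mathfrak m(x,\ell)\,e^{-\rho\Psi(\lambda)}\,dx\,d\ell .
\end{equation}
Here $\rho=|x_0|+|x|+\ell-\ell_0$ and
\[
\rho\Psi(\lambda)=\Big|\int_0^{x_0}\kappa_\lambda(x',\ell_0)\,dx'\Big|+\int_{\ell_0}^\ell\Phi_\lambda(\ell')\,d\ell'+\Big|\int_0^x\kappa_\lambda(x',\ell)\,dx'\Big| .
\]

\subsubsection*{Step 3: inversion}
The function $\Psi$ is an average of functions $\kappa_\lambda$. It is therefore a complete Bernstein function satisfying \eqref{kappa}. By Lemma \ref{sub} below, $e^{-\rho\Psi}$ is the Laplace transform of a continuous function $p(t)$, which is Borel in $(x,\ell)$ by Laplace inversion. Both $\E f(Y_t)$ and $\iint f\mathfrak m\,p(t)\,dx\,d\ell$ are continuous in $t$, so \eqref{laplace} makes them equal for every $t>0$.

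Hence $Y_t$ has density $\mathfrak m\,p(t)$ on $\{\ell>\ell_0\}$. We have $|\log\mathfrak m|\le C(1+\rho)$, and
\begin{equation}\label{absorb}
\rho\le\eps\rho^2/t+T/\eps\qquad(t\le T,\ \eps>0).
\end{equation}
Lemma \ref{sub} now gives the required comparison with the second term of \eqref{kerL}. If $x_0=0$, then $A_t>\ell_0$ almost surely, and the theorem is proved for this starting point.

\subsubsection*{Step 4: the maximum and the singular parts}
Let $a$ and $b$ be coefficients for the maximum. Let $(X,A)$ solve the local time equation from $(m_0-x_0,m_0)$ with coefficients $a(\ell-|x|,\ell)$ and $-\operatorname{sign}(x)b(\ell-|x|,\ell)$. By Tanaka's formula and Skorokhod's lemma, $(A-|X|,A)$ solves the maximum equation from $(x_0,m_0)$. The same map sends \eqref{kerL} to \eqref{kerM}. So the theorem for the local time from $(m_0-x_0,m_0)$ implies the theorem for the maximum from $(x_0,m_0)$. By Step 3, it holds for the maximum when $x_0=m_0$, and likewise for the minimum.

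It remains to treat the event $\{A_t=\ell_0\}$ in the local time equation, say with $x_0>0$. Let $X'$ be the diffusion frozen at $\ell_0$ and started at $x_0$. Its minimum on $[0,t]$ has a density, by the case just proved. The process $X$ behaves as $X'$ until it hits $0$, and $A$ starts increasing at that time. Hence
\[
\E[g(X_t,\ell_0);\,A_t=\ell_0]=\E\Big[g(X'_t,\ell_0);\,\min_{s\le t}X'_s>0\Big].
\]
The bounds for $(X',\min X')$ compare the right side with the same quantity for Brownian motion, which is given by the first term of \eqref{kerL}. This completes the local time case, and with it the case of the maximum. \qed

\subsection{Two technical results}
Let $e_k$ be the $k$-th basis vector of $\R^N$, and put $\Delta_hg(x,\alpha)=g(x,\alpha+he_k)-g(x,\alpha)$.

\begin{lem}\label{shift}
Let $\beta\in[0,1)$, $|g|\le1$, $t\le1$, $h\ge0$ and $y\in\R^{d+N}$. Put $\rho=z_k(x,\alpha+he_k)$ if $k\in\M$, and $\rho=z_k(y)+h$ if $k\in\L$. Then
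\[
|\Delta_h\bar P_tg(y)|\le C_\beta(\rho/\sqrt t)^\beta .
\]
\end{lem}

\begin{proof}
If $k\in\M$, the two proxies coincide once $v_k\cdot B$ has reached $\rho$. This fails to happen by time $t$ with probability at most $C\rho/\sqrt t$.

Let $k\in\L$, so that $\Delta_h$ commutes with $\bar P_t$. Fix $\eps\in(0,1/3)$. We show that the bound for $\beta$ implies the bound for
\[
\beta'=(\beta+\eps(1-\beta))\wedge(1-3\eps).
\]
The case $\beta=0$ is trivial, and finitely many iterations reach $1-3\eps$, so this suffices. By scaling, let $t=1$ and let $\rho$ be small. Put $R=\rho^{1-2\eps}$ and $s=\rho^{2-2\eps}$. Call a state \emph{good} if $z_k=0$ and $z_j\ge R$ for all $j\ne k$. Let $S$ be the first time at which $\bar Y$ is good.

\emph{Reaching a good state.} Let $\varrho=KR$, with $K\ge2$ a large constant, and start from a state with $x\in F_k$. There is a point $x^*\in F_k$ with $|x^*-x|\le\varrho$ at distance at least $3R$ from the other hyperplanes. Indeed, the parallel ones are far away, and each transversal one excludes a fraction $O(1/K)$ of the candidates.

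Consider the polygonal path which, in time $\varrho^2$ and with legs of equal duration, runs from $x$ through the points $x+3\varrho v_j$, $j\in\M$, then to $x^*+Rv_k$, and then to $x^*-Rv_k$. By scaling and the Cameron--Martin theorem, $x+B$ stays within $R/2$ of it with probability at least $c>0$. In that case it crosses $F_k$ during the last leg, within $3R/2$ of $x^*$. At that time $z_j\ge2\varrho-2R\ge R$ for $j\in\M$, so the state is good.

Starting from $y$, wait until $F_k$ is hit, make such an attempt, and repeat $n=\lceil c^{-1}\log(1/R)\rceil$ times. The total duration of the attempts is $n\varrho^2\le1/4$. Each waiting time exceeds $1/(4n)$ with probability at most $C\varrho\sqrt n$. Therefore
\begin{equation}\label{good}
\P(S>1/2)\le(1-c)^n+Cn^{3/2}R\le C\rho^{1-3\eps}.
\end{equation}

\emph{The estimate at a good state.} Let $y^*=(x^*,\alpha^*)$ be good, let $t'\in[\frac12,1]$, and put $\tilde g=\bar P_{t'-s}g$. Another functional moves before time $s$ with probability $O(\exp(-c\rho^{-2\eps}))$. Up to an error of this size,
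\[
\Delta_h\bar P_{t'}g(y^*)=\iint\big[p(x',\ell-h)-p(x',\ell)\big]\big[\tilde g(x',\alpha^*+\ell e_k)-\tilde g(x',\alpha^*)\big]\,dx'\,d\ell .
\]
Here $p(x',\ell)$ is $H(s,z_k(x')+\ell)\I_{\{\ell>0\}}$ times the Gaussian density along $F_k$. We could subtract $\tilde g(x',\alpha^*)$ because the first bracket has integral zero in $\ell$. By the bound for $\beta$, the second bracket is at most $C(z_k(x')+\ell)^\beta$. Since $h\le\rho\le\sqrt s$, the explicit form of $H$ bounds the integral by
\[
Chs^{(\beta-1)/2}\le C\rho^{\beta+\eps(1-\beta)}.
\]
The strong Markov property at $S$, applied to $\bar P_1\Delta_hg$, and \eqref{good} give the bound for $\beta'$.
\end{proof}

General estimates for densities of subordinators are given in \cite{GLT,CK}. We include a direct proof of the uniform statement that we need.

\begin{lem}\label{sub}
Let $\Psi$ be a complete Bernstein function with $K^{-1}\sqrt\lambda\le\Psi(\lambda)\le K\sqrt\lambda$ for $\lambda\ge1$, and let $\rho>0$. Then $e^{-\rho\Psi}$ is the Laplace transform of a continuous function $p$ on $(0,\infty)$, and
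\[
C^{-1}H(t/c,\rho)\le p(t)\le CH(ct,\rho),\qquad 0<t\le T,
\]
where $c$ and $C$ depend only on $K$ and $T$.
\end{lem}

\begin{proof}
The growth bound excludes a linear term, so $\Psi(\lambda)=\kappa+\int_0^\infty(1-e^{-\lambda s})n(s)\,ds$. Let $\bar n(s)=\kappa+\int_s^\infty n$. For $s\le1$ we have $\bar n(s)\le2\Psi(1/s)\le Cs^{-1/2}$, and hence $n(s)\le2\bar n(s/2)/s\le Cs^{-3/2}$. For $M>1$ and $s\le M^{-2}$,
\[
\frac{K^{-1}}{\sqrt{Ms}}\le\Psi\Big(\frac1{Ms}\Big)\le\frac1{Ms}\int_0^ss'n(s')\,ds'+M^2s\,n(s)+\bar n(M^2s)\le\frac C{M\sqrt s}+M^2s\,n(s).
\]
A large $M$ gives $n(s)\ge C^{-1}s^{-3/2}$ for small $s$. Since $n$ is non-increasing and log-convex, it is comparable to $s^{-3/2}$ on all of $(0,T]$.

Replace $\kappa$ by $0$, and $n$ by $s^{-3/2}$ on $(T,\infty)$. This multiplies the restriction to $[0,T]$ of the measure with transform $e^{-\rho\Psi}$ by a constant $e^{O(\rho)}$, which \eqref{absorb} absorbs. We may thus assume $\kappa=0$ and $c_1\le n(s)\sqrt{2\pi s^3}\le c_2$ for all $s>0$.

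Now $(2\pi s^3)^{-1/2}$ is the L\'evy density of the Brownian passage times. So our law is the convolution of $H(\cdot,c_1\rho)$ with a probability measure on $[0,\infty)$, and it is stochastically smaller than $H(\cdot,c_2\rho)$. In particular it has a continuous density, with
\[
p(t)\le\sup_{s\le t}H(s,c_1\rho)\le C\rho^{-2}e^{-\rho^2/Ct}.
\]
This is the upper bound for $t\le\rho^2$. Differentiating $e^{-\rho\Psi}$ in $\lambda$ gives
\begin{equation}\label{steutel}
t\,p(t)=\rho\int_0^ts\,n(s)\,p(t-s)\,ds .
\end{equation}
Splitting the integral at $t/2$, we get
\[
p(t)\le C\rho\,t^{-3/2}+C\rho\,t^{-1/2}\sup_{[t/2,t]}p .
\]
Starting from $p\le C\rho^{-2}$, this yields $p(t)\le C\rho^{-2}(\rho/\sqrt t)^i$ for all $t>0$, successively for $i=1,2,3$. The case $i=3$ is the upper bound for $t\ge\rho^2$. Finally, \eqref{steutel} and the stochastic comparison give
\[
p(t)\ge C^{-1}\rho\,t^{-3/2}\int_0^tp(s)\,ds\ge C^{-1}\rho\,t^{-3/2}\,\P(|B_t|\ge c_2\rho)\ge C^{-1}\rho\,t^{-3/2}e^{-c_2^2\rho^2/t}.\qedhere
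\]
\end{proof}

\end{document}
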